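\documentclass[11pt, reqno]{amsart}

\usepackage{amsmath, amssymb, amsthm, mathrsfs, enumitem}
\usepackage[colorlinks=true, citecolor=blue, linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cN}{\mathscr{N}}
\newcommand{\cL}{\mathscr{L}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\sd}{\,\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\av}[1]{\langle #1 \rangle_{K}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\epsilon}{\varepsilon}

\title[Simple zeros and small gaps in almost all short intervals]
{Simple zeros and small gaps of the Riemann zeta-function in almost all short intervals}
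\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Riemann zeta-function, simple zeros, gaps between zeros, short intervals,
resonance method, correlations of zeros}
\subjclass{Primary 11M26; Secondary 11M06, 60G55}

\begin{document}

\begin{abstract}
Assume the Riemann Hypothesis, and let $H \log T \to \infty$ arbitrarily slowly.
We prove that, for almost all $t \in [T, 2T]$, a positive proportion of the zeros of the
Riemann zeta-function with ordinates in $(t, t + H]$ are simple, and a positive proportion
of the gaps between them are less than $2/3 + \epsilon$ times the average.
The first assertion extends to simple zeros a theorem of Selberg on zeros of odd order.
Its proof uses a two-point form of Inoue's resonance-correlation method.
\end{abstract}

\maketitle

\section{\textbf{Introduction}}

Two basic questions on the zeros of the Riemann zeta-function $\zeta$ ask whether they are
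simple and how close together they can be.
Write $\gamma_{1} \leq \gamma_{2} \leq \cdots$ for their positive ordinates, repeated
according to multiplicity, and put
\[
	\mu = \liminf_{n \to \infty} (\gamma_{n + 1} - \gamma_{n}) \frac{\log \gamma_{n}}{2\pi}.
\]
All the zeros are expected to be simple, and $\mu$ is expected to vanish.

Montgomery \cite{Mo} treated both questions by pair correlation.
Under the Riemann Hypothesis (RH), he showed that at least $2/3$ of the zeros are simple and
that $\mu \leq 0.68$.
The proportion was raised to $19/27$ in \cite{CGG, BHB} and to $0.7127$ by Xu \cite{Xu}.
The value $2/3$ is now known without RH \cite{AF}, and Lamzouri \cite{La} has shown that more
than $13/20$ of the zeros are isolated from their neighbours.
For gaps, the method of Montgomery and Odlyzko \cite{MO} led to bounds near $0.515$.
Inoue \cite{In} joined it to pair correlation and reached $\mu < 0.50895$.
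Bondarenko and Heap \cite{BH} and Durkan and Pearce-Crump \cite{DPC} then proved
$\mu \leq 1/2$, and the latter authors obtained, under RH, a positive proportion of gaps
below any $c > 1/2$.

These results come from averages over long ranges, and they say little about where the simple
zeros and the small gaps lie.
For zeros of odd order, much more has been known since 1942.
Selberg \cite{Se} proved that almost every interval $(t, t + H]$ with $t \in [T, 2T]$ contains
the ordinate of such a zero as soon as $H \log T \to \infty$.
His method detects sign changes, so it cannot tell a simple zero from a triple one.
The short interval results on simple zeros that we know of, due to Steuding \cite{St} and
Wang \cite{Wa}, apply to every interval but need $H$ to exceed a fixed power of $T$.

We show that simple zeros and small gaps occur in the full range of Selberg's theorem.
For $K \geq 1$, let
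\[
	I_{K}(t) = \Bigl( t,\ t + \frac{2\pi K}{\log T} \Bigr],
\]
an interval that contains about $K$ ordinates on average.

\begin{theorem}\label{thm:simple}
Assume the Riemann Hypothesis.
There are absolute constants $\kappa, C > 0$ with the following property.
For every fixed $K \geq 1$ and all large $T$, the interval $I_{K}(t)$ contains at least
$\kappa K$ ordinates of simple zeros, for all $t \in [T, 2T]$ outside a set of measure at most
$CT/K$.

Consequently, if $H \log T \to \infty$ and $H = o(T)$, then $(t, t + H]$ contains
$\gg H \log T$ ordinates of simple zeros for all $t \in [T, 2T]$ outside a set of measure $o(T)$.
In both assertions, we may count only zeros at distance at least $\kappa / \log T$ from every
other zero.
\end{theorem}

\begin{theorem}\label{thm:gaps}
Assume the Riemann Hypothesis, and let $c > 2/3$.
The first two assertions of Theorem \ref{thm:simple} remain true, with constants depending on
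$c$, if we count instead the indices $n$ for which $\gamma_{n}$ and $\gamma_{n + 1}$ lie in the
interval and $\gamma_{n + 1} - \gamma_{n} < 2\pi c / \log T$.
\end{theorem}

The condition $H \log T \to \infty$ should be best possible, since the GUE conjecture predicts
that, for each fixed $K$, a positive proportion of the intervals $I_{K}(t)$ contain no ordinate.
A proof of RH has recently been announced (see \cite{RH}).
We do not use it, and we keep RH as a hypothesis.

Our theorems do not lower the bound $\mu \leq 1/2$.
The inequality $\mu < 1/2$ remains open, and the work of Lagarias and Rodgers \cite{LR} shows
that it cannot follow from the correlation formulas used here.

\section{\textbf{Overview of the method}}

The proof has two ingredients.
The first is that the correlation formulas of Rudnick and Sarnak \cite{RS} hold inside almost
every single interval $I_{K}(t)$, provided that the Fourier support of the test function is
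halved.
The second is a resonator that detects simple zeros with this reduced support.
We describe both in the language of point processes, as in \cite{LR}.

Let $\cN$ be the space of locally finite configurations $\nu = \sum_{j} \delta_{y_{j}}$ on $\RR$,
with repeated points allowed, under the vague topology.
The translate $\tau_{y}\nu$ has the points $y_{j} - y$.
Write $e(x) = e^{2\pi \ii x}$.
For $\phi \in C_{c}^{\infty}(\RR^{n})$, let
$\check{\phi}(y) = \int \phi(\xi) e(\xi \cdot y) \sd\xi$, and define functions on $\cN$ by
\[
	S(\phi) = \sum_{j_{1}, \dots, j_{n}} \check{\phi}(y_{j_{1}}, \dots, y_{j_{n}}),
	\qquad
	D = \sum_{j} \frac{1}{1 + y_{j}^{2}}.
\]
The indices need not be distinct, and $S(\phi) \ll_{\phi} D^{n}$.
With $\phi^{*}(\xi) = \overline{\phi(-\xi)}$ and $\Sigma\xi = \xi_{1} + \dots + \xi_{n}$, we have
\begin{equation}\label{rules}
	S(\phi) S(\psi) = S(\phi \otimes \psi), \quad
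	\overline{S(\phi)} = S(\phi^{*}), \quad
	S(\phi) \circ \tau_{y} = S\bigl( \phi(\xi) e(-y \Sigma\xi) \bigr).
\end{equation}
Put
\begin{equation}\label{defG}
	\cG(\phi) = \sum_{\mathcal{P}} \int_{\RR^{n}} \phi(\xi)
	\prod_{\{i\} \in \mathcal{P}} \delta(\xi_{i})
	\prod_{\{i, j\} \in \mathcal{P}} |\xi_{i}| \, \delta(\xi_{i} + \xi_{j}) \sd\xi,
\end{equation}
where $\mathcal{P}$ runs over the partitions of $\{1, \dots, n\}$ into singletons and pairs.
Let $\cL_{\theta}$ be the set of translation invariant probability laws on $\cN$ under which $D$
has finite moments of all orders and, for every $n$,
\begin{equation}\label{wick}
	\EE S(\phi) = \cG(\phi) \quad \text{whenever} \quad
	\operatorname{supp} \phi \subset \{ |\xi_{1}| + \dots + |\xi_{n}| < 2\theta \}.
\end{equation}
The zeros enter through the configurations
\[
	\nu_{t} = \sum_{\gamma} \delta_{(\gamma - t) (\log T) / 2\pi}.
\]
Let $\PP_{T}$ be the law of $\nu_{t}$ when $t$ is uniform in $[T, 2T]$.
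The theorem of Rudnick and Sarnak amounts to saying that every limit point of $\PP_{T}$ lies in
$\cL_{1}$.
For a function $A$ on $\cN$, write
\[
	\av{A} = \frac{1}{K} \int_{0}^{K} A \circ \tau_{y} \sd y.
\]
Our first ingredient takes the following form.

\begin{theorem}\label{thm:local}
Assume the Riemann Hypothesis.
Let $U_{1} \subset U_{2} \subset \cdots$ be open subsets of $\cN$ whose union has positive
probability under every law in $\cL_{1/2}$.
Then there are $k$ and $C$ such that, for every $K \geq 1$,
\[
	\limsup_{T \to \infty} \PP_{T}\bigl( \av{\one_{U_{k}}} \leq 1/k \bigr) \leq C / K.
\]
\end{theorem}

It therefore remains to find simple points under an arbitrary law in $\cL_{1/2}$.
Montgomery's argument compares the sums
\begin{equation}\label{twosums}
	\sum_{j, k} |f(y_{j}, y_{k})|^{2} \quad \text{and} \quad \sum_{j} |f(y_{j}, y_{j})|^{2},
\end{equation}
where $|f|^{2}$ is Fej\'er's kernel.
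If there are no simple points, the first sum is at least twice the second.
For a law in $\cL_{\theta}$, the ratio of their means is $1/\theta + \theta/3$.
At $\theta = 1/2$ this equals $13/6$, which is too large to give a contradiction.

Inoue's idea \cite{In} is to weight such a quadratic statistic by a resonator.
In our situation, multiplying $f$ by a resonator would take us outside the range \eqref{wick}.
We instead attach to each frequency $u$ of the resonator its own kernel, of bandwidth $1/2 - u$.
With a resonator modelled on $\zeta^{1/2}$, which favours places where the zeros are sparse, the
ratio drops to $77/40$.
This gives the first part of the next theorem.
The second part is the argument of \cite{BH, DPC}, carried over to point processes.

\begin{theorem}\label{thm:laws}
Every law in $\cL_{1/2}$ has the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
	\item With positive probability, the configuration has a simple point.
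	\item For each $c > 2/3$, with positive probability there are $j \neq k$ such that
	$|y_{j} - y_{k}| < c$.
\end{enumerate}
\end{theorem}

The main results follow quickly from these two theorems.

\begin{proof}[Proof of Theorems \ref{thm:simple} and \ref{thm:gaps}]
For Theorem \ref{thm:simple}, let $U_{k}$ consist of the configurations that have a simple point
$x \in (0, 1)$ and no other point in $[x - 1/k, x + 1/k]$.
For Theorem \ref{thm:gaps}, we may assume $c < 1$, and we let every $U_{k}$ consist of the
configurations with $y_{i} \in (0, 1)$ and $|y_{i} - y_{j}| < c$ for some $i \neq j$.
These sets are open.
By Theorem \ref{thm:laws} and translation invariance, they satisfy the hypothesis of Theorem
\ref{thm:local}.

We may assume $K \geq 6$.
Apply Theorem \ref{thm:local} with $K - 3$ in place of $K$, and shift $t$ by $2\pi / \log T$.
For $t$ outside a set of measure $O(T/K)$, we have $\tau_{y}\nu_{t} \in U_{k}$ for a set of
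$y \in (1, K - 2)$ of measure at least $K / 2k$.
Each such $y$ produces an isolated simple zero, or a small gap between consecutive zeros, within
$I_{K}(t)$.
A given zero or gap arises from a set of $y$ of measure at most $2$.
This proves the assertions for fixed $K$, with $\kappa = 1/4k$.

Now let $H \log T \to \infty$ and $H = o(T)$, and fix $K$.
The interval $(t, t + H]$ contains $\lfloor H (\log T) / 2\pi K \rfloor$ consecutive translates
of $I_{K}(t)$.
On average over $t$, the fraction of them that are exceptional is at most $C/K + o(1)$.
Hence, outside a set of measure $(2C/K + o(1)) T$, at least half of them are not exceptional, and
the count in $(t, t + H]$ is at least $\kappa H (\log T) / 5\pi$.
Since $K$ is arbitrary, the proof is complete.
\end{proof}

\begin{remark}
The proof of Theorem \ref{thm:local} uses compactness, and we do not obtain numerical values of
$\kappa$ and $C$.
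\end{remark}

\section{\textbf{Limit laws of the zeros}}

The results of this section are standard, and we include short proofs.
For each $\theta$, fix a countable set $\Phi_{\theta}$ of functions
$\phi_{1} \otimes \dots \otimes \phi_{n}$, with $n \geq 1$,
$\operatorname{supp} \phi_{i} \subset [-\alpha_{i}, \alpha_{i}]$ and $\sum \alpha_{i} < 2\theta$,
whose span is dense among the test functions in \eqref{wick} for every $n$.
Such a set exists because the open boxes $\prod (-\alpha_{i}, \alpha_{i})$ cover the region in
\eqref{wick}.

\begin{lemma}\label{lem:compact}
Suppose that a sequence of laws on $\cN$, with expectations $\EE_{k}$, satisfies the following
conditions.
\begin{enumerate}[label=\textup{(\alph*)}]
	\item $\EE_{k}(A \circ \tau_{y}) - \EE_{k} A \to 0$ for all bounded continuous $A$ and all
	$y \in \RR$.
	\item $\limsup_{k} \EE_{k} D^{n} < \infty$ for all $n$.
	\item $\EE_{k} S(\phi) \to \cG(\phi)$ for all $\phi \in \Phi_{\theta}$.
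\end{enumerate}
Then a subsequence converges weakly to a law in $\cL_{\theta}$.
\end{lemma}

\begin{proof}
By (b), the sequence is tight.
A limit point is translation invariant by (a), and it gives $D$ finite moments because $D$ is
lower semicontinuous.
If we multiply $\check{\phi}$ by a continuous cutoff equal to $1$ on $[-Y, Y]^{n}$, then $S(\phi)$
becomes continuous on $\cN$ and changes by $O_{\phi}(D^{n} / Y)$.
By (b), this function is uniformly integrable, so $\EE_{k} S(\phi) \to \EE S(\phi)$ along the
subsequence.
Thus \eqref{wick} holds on $\Phi_{\theta}$.
Both of its sides are distributions in $\phi$, so it holds in general.
\end{proof}

\begin{lemma}\label{lem:RS}
Assume the Riemann Hypothesis.
As $T \to \infty$, the laws $\PP_{T}$ satisfy \textup{(a)}, \textup{(b)} and \textup{(c)} with
$\theta = 1$.
\end{lemma}

This is a form of the theorem of Rudnick and Sarnak \cite{RS}; see also \cite{HR}.

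\begin{proof}
Condition (a) is clear.
Put $L = \log T$.
For $\phi \in C_{c}^{\infty}(\RR)$ and $t \in [T, 2T]$, the explicit formula gives
$S(\phi)(\nu_{t}) = S_{0}(\phi) + O_{\phi}(1/L)$, where
\[
	S_{0}(\phi) = \phi(0) - \frac{1}{L} \sum_{m} \frac{\Lambda(m)}{\sqrt{m}}
	\Bigl\{ \phi\Bigl( \frac{\log m}{L} \Bigr) m^{-\ii t}
	+ \phi\Bigl( -\frac{\log m}{L} \Bigr) m^{\ii t} \Bigr\}.
\]
Let $\operatorname{supp} \phi_{i} \subset [-\alpha_{i}, \alpha_{i}]$ and
$\alpha = \sum_{i \leq n} \alpha_{i} < 2$.
The product $\prod S_{0}(\phi_{i})$ is a sum of terms $A(t) \overline{B(t)}$, where $A$ and $B$
are Dirichlet polynomials with coefficients $O(m^{-1/2})$ and the product of their lengths is at
most $T^{\alpha}$.
By the inequality of Montgomery and Vaughan \cite{MV}, the off-diagonal terms contribute
$O(T^{\alpha/2 - 1})$ to the mean.
In the diagonal terms, group together the factors that belong to the same prime.
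A group consisting of two first powers contributes
$\int |u| \phi_{i}(u) \phi_{j}(-u) \sd u + o(1)$, by Mertens' theorem.
Any other group contributes $O(1/L)$.
Hence
\begin{equation}\label{S0}
	\EE_{T} \prod_{i \leq n} S_{0}(\phi_{i}) \to \cG(\phi_{1} \otimes \dots \otimes \phi_{n}).
\end{equation}

Take $n$ even and all $\phi_{i}$ equal to a function $\phi$ of small support with
$\check{\phi} \geq \one_{[0, 1]}$.
This gives $\EE_{T} \, \nu([0, 1])^{n} \ll_{n} 1$.
We always have $\nu_{t}([j, j + 1]) \ll \log(T + |j|)$, so a shift of $t$ gives the same moment
bound for $[j, j + 1]$ when $|j| \leq \sqrt{T}$.
Now (b) follows from Minkowski's inequality.
By (b), we may replace $S_{0}$ by $S$ in \eqref{S0}, which proves (c).
\end{proof}

\section{\textbf{A mean value theorem with a resonator}}

In this section and the next two, we fix a law in $\cL_{1/2}$.
We also fix an even function $g \in C_{c}^{\infty}(\RR)$ with $g(0) = 1$ and $\check{g} \geq 0$.
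Averaging the last identity of \eqref{rules} over $y$ shows that
$\EE S(\phi) = \EE S\bigl( \phi(\xi) g(Y \Sigma\xi) \bigr)$ for every $Y > 0$, and the same is
true of $\cG$.
Taking $Y$ large, we see that
\begin{equation}\label{wick2}
	\EE S(\phi) = \cG(\phi) \quad \text{if} \quad
	\sum_{i} |\xi_{i}| < 1 \ \text{ on } \ \operatorname{supp} \phi \cap \{ \Sigma\xi = 0 \}.
\end{equation}

Let $w \colon \RR \to [0, 1]$ be smooth, with $w(u) = 0$ for $u \leq 1$ and $w(u) = 1$ for
$u \geq 2$, and put $w_{\eta}(u) = w(u / \eta)$.
For real $\ell \neq 0$ and $u \in \RR^{n}$, set
\[
	E_{n}(u) = \frac{(-\ell)^{n}}{n!} \prod_{i = 1}^{n} \frac{w_{\eta}(u_{i})}{u_{i}}.
\]
For $r \in C_{c}^{\infty}(\RR)$, we define the resonator
\[
	R[r] = r(0) + \sum_{n \geq 1} S\bigl( E_{n}(u) \, r(\Sigma u) \bigr).
\]
The sum is finite.
It models a smoothed partial sum of $\zeta(1/2 + \ii t)^{\ell}$ over integers with no prime
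factor below $T^{\eta}$; small primes are removed in the same way in \cite{DPC}.

More generally, let $\Psi(x, x', \xi)$ be smooth and compactly supported in
$\RR \times \RR \times \RR^{J}$.
We put
\[
	\cR(\Psi) = \sum_{n, n' \geq 0} S(\phi_{n, n'}), \qquad
	\phi_{n, n'}(u, -u', \xi) = E_{n}(u) E_{n'}(u') \Psi(\Sigma u, \Sigma u', \xi).
\]
For example, $\Psi = r(x) \overline{r(x')} \phi(\xi)$ gives $\cR(\Psi) = |R[r]|^{2} S(\phi)$.
Write $\xi^{\pm} = \max(\pm\xi, 0)$, and introduce the measures
\[
	m_{\eta} = \sum_{n \geq 0} \frac{1}{n!}
	\Bigl( \ell^{2} w_{\eta}(u)^{2} \frac{\mathrm{d}u}{u} \Bigr)^{*n}
	\ \text{ on } [0, \infty),
	\qquad
	\lambda_{\eta} = \delta_{0} - \ell \, w_{\eta}(|\xi|) \sd\xi
	\ \text{ on } \RR.
\]

\begin{lemma}\label{lem:mean}
Suppose that $x + x' + \sum |\xi_{i}| < 1$ at all points of $\operatorname{supp} \Psi$ with
$x, x' \geq 0$ and $x - x' + \Sigma\xi = 0$.
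Then
\begin{align*}
	\EE \cR(\Psi) = \sum_{\mathcal{P}} \int
	&\Psi\Bigl( s + \sum_{\{i\} \in \mathcal{P}} \xi_{i}^{-},\
	s + \sum_{\{i\} \in \mathcal{P}} \xi_{i}^{+},\ \xi \Bigr) \sd m_{\eta}(s)\\
	&\times \prod_{\{i\} \in \mathcal{P}} \mathrm{d}\lambda_{\eta}(\xi_{i})
	\prod_{\{i, j\} \in \mathcal{P}} |\xi_{i}| \, \delta(\xi_{i} + \xi_{j}) \sd\xi_{i} \sd\xi_{j},
\end{align*}
where $\mathcal{P}$ runs over the partitions of $\{1, \dots, J\}$ into singletons and pairs.
\end{lemma}

\begin{proof}
By \eqref{wick2}, we have to evaluate $\sum \cG(\phi_{n, n'})$.
The variables $u_{i}$ are positive, so in \eqref{defG} they can neither be singletons nor be
paired with one another.
The same holds for the variables $-u'_{i}$.
Let $\mathcal{P}$ record which of the $\xi_{i}$ are paired with one another.
Each remaining $\xi_{i}$ is a singleton, or is negative and paired with some $u_{j}$, or is
positive and paired with some $-u'_{j}$.
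The last two cases have weight $-\ell \, w_{\eta}(|\xi_{i}|)$, so the three cases together give
$\lambda_{\eta}$.

The unused variables $u_{j}$, say $N$ in number, must be paired with the unused $-u'_{j}$.
Each such pair has weight $\ell^{2} w_{\eta}(u)^{2} / u$.
There are $(n! / N!)(n'! / N!) N!$ ways to make all these choices.
Dividing by $n! \, n'!$ and summing over $N$, we obtain the measure $m_{\eta}$ for the sum $s$ of
the unused variables.
\end{proof}

\begin{lemma}\label{lem:limit}
There is a constant $C_{\ell} > 0$ such that
$C_{\ell} \, \eta^{\ell^{2}} m_{\eta} \to s^{\ell^{2} - 1} \sd s$ vaguely on $[0, \infty)$ as
$\eta \to 0$.
\end{lemma}

\begin{proof}
For $z > 0$, the Laplace transform of $m_{\eta}$ is
\[
	\exp\Bigl( \ell^{2} \int_{0}^{\infty} w(u)^{2} e^{-\eta z u} \frac{\mathrm{d}u}{u} \Bigr)
	\sim C'_{\ell} \, (\eta z)^{-\ell^{2}}
\]
with $C'_{\ell} > 0$.
The lemma follows from the continuity theorem for Laplace transforms.
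\end{proof}

\section{\textbf{Proof of Theorem \ref{thm:laws} (i)}}

\subsection{The two-point resonator}
Let $q$ be a real smooth function with compact support in $(0, 1/2)^{2}$.
Define the random kernel
\[
	f(y, y') = R[r_{y, y'}], \qquad
	r_{y, y'}(x) = \int q(b + x, b) \, e\bigl( -(b + x) y + b y' \bigr) \sd b,
\]
and put $r = r_{0, 0}$.
Corresponding to \eqref{twosums}, we consider
\[
	M_{1} = \EE \sum_{j} \check{g}(y_{j}) |f(y_{j}, y_{j})|^{2}, \qquad
	M_{2} = \EE \sum_{j, k} \check{g}(y_{j}) |f(y_{j}, y_{k})|^{2}.
\]
Suppose that almost surely there is no simple point.
For every $j$, there are then at least two indices $k$ with $y_{k} = y_{j}$.
Since all the terms are nonnegative, we have
\begin{equation}\label{M2M1}
	M_{2} \geq 2 M_{1}.
\end{equation}

\subsection{Calculation of $M_{1}$ and $M_{2}$}
We expand $|f|^{2}$, using $x', b'$ for the variables in $\overline{f}$, and we write $a = b + x$
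and $a' = b' + x'$.
Since $\check{g}(y) = \int g(v) e(vy) \sd v$, the points $y_{j}$ and $y_{k}$ carry the
frequencies $\xi_{1} = a' - a + v$ and $\xi_{2} = b - b'$.
Thus $M_{2} = \EE \cR(\Psi_{2})$, and similarly $M_{1} = \EE \cR(\Psi_{1})$, where
\begin{align*}
	\Psi_{2}(x, x', \xi_{1}, \xi_{2})
	&= g(x - x' + \xi_{1} + \xi_{2}) \int q(b + x, b) \, q(b - \xi_{2} + x', b - \xi_{2}) \sd b,\\
	\Psi_{1}(x, x', \xi) &= g(x - x' + \xi) \, r(x) \, r(x').
\end{align*}
When $v = x - x' + \xi_{1} + \xi_{2}$ vanishes, we have
\begin{align*}
	x + x' + |\xi_{1}| + |\xi_{2}|
	&= (a - b) + (a' - b') + |a - a'| + |b - b'|\\
	&= 2 \max(a, a') - 2 \min(b, b') < 1.
\end{align*}
This identity is the reason for our choice of $f$.
For $\Psi_{1}$, the corresponding quantity is $2 \max(x, x') < 1$.
Hence Lemma \ref{lem:mean} applies to both, and gives
\begin{equation}\label{Mi}
	M_{i} = \int_{[0, 1/2]} W_{i}(s) \sd m_{\eta}(s) \qquad (i = 1, 2),
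\end{equation}
where
\begin{align*}
	W_{1}(s) &= \int r(s + \xi^{-}) \, r(s + \xi^{+}) \sd\lambda_{\eta}(\xi),\\
	W_{2}(s) &= \iiint q(B + s + \xi_{1}^{-}, B - \xi_{2}^{-}) \,
	q(B + s + \xi_{1}^{+}, B - \xi_{2}^{+})
	\sd\lambda_{\eta}(\xi_{1}) \sd\lambda_{\eta}(\xi_{2}) \sd B\\
	&\quad + \iint q(b + s, b) \, q(b' + s, b') \, |b - b'| \sd b \sd b'.
\end{align*}
The first term of $W_{2}$ comes from the partition into two singletons, after the substitution
$B = \max(b, b')$.
The second comes from the pair $\{1, 2\}$.

\subsection{Choice of the parameters}
We insert \eqref{Mi} into \eqref{M2M1}, multiply by $\eta^{\ell^{2}}$, and let $\eta \to 0$.
Replacing $\lambda_{\eta}$ by $\lambda = \delta_{0} - \ell \sd\xi$ changes each $W_{i}$ by
$O(\eta)$, and the resulting functions are continuous and vanish for $s \geq 1/2$.
By Lemma \ref{lem:limit},
\begin{equation}\label{W2W1}
	\int_{0}^{1/2} \bigl( W_{2}(s) - 2 W_{1}(s) \bigr) s^{\ell^{2} - 1} \sd s \geq 0,
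\end{equation}
where $W_{1}$ and $W_{2}$ are now formed with $\lambda$.
By dominated convergence, \eqref{W2W1} remains true when $q$ is the indicator function of
$(0, 1/2)^{2}$.

For this $q$, put $h = 1/2 - s$.
Then $r(s + x) = (h - x)^{+}$ for $x \geq 0$, and $\lambda((-x, x)) = 1 - 2\ell x$ for $x > 0$.
Therefore
\begin{align*}
	W_{1}(s) &= h^{2} - 2\ell \int_{0}^{h} h (h - x) \sd x = h^{2} - \ell h^{3},\\
	W_{2}(s) &= \int_{0}^{h} \bigl( 1 - 2\ell (h - B) \bigr) (1 - 2\ell B) \sd B + \frac{h^{3}}{3}
	= h - 2\ell h^{2} + \frac{2\ell^{2} + 1}{3} h^{3}.
\end{align*}
We take $\ell = 1/2$.
Under the probability measure on $[0, 1/2]$ proportional to $s^{-3/4} \sd s$, the means of $h$,
$h^{2}$ and $h^{3}$ are $2/5$, $8/45$ and $16/195$.
The means of $W_{1}$ and $W_{2}$ are thus
\[
	\frac{8}{45} - \frac{8}{195} = \frac{80}{585}
	\qquad \text{and} \qquad
	\frac{2}{5} - \frac{8}{45} + \frac{8}{195} = \frac{154}{585}.
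\]
Their ratio is $77/40 < 2$.
This contradicts \eqref{W2W1} and proves part (i).
\qed

\section{\textbf{Proof of Theorem \ref{thm:laws} (ii)}}

We follow the idea of \cite{BH, DPC}: if the points are separated, then an analytic version of
their counting function is confined to a strip, and a M\"obius resonator shows that this is
impossible.
We may assume that $2/3 < c < 1$, and we put $\alpha = \pi c$.
Suppose that almost surely $|y_{j} - y_{k}| \geq c$ for all $j \neq k$.

\subsection{An analytic counting function}
For $\epsilon > 0$, let $\psi(u) = g(\epsilon u) \sin(\alpha u) / (\pi u)$.
Then $S(\psi)$ is an average of the numbers of points in intervals of length $c$, so
$0 \leq S(\psi) \leq 1$.
If $\delta$ and $\delta'$ are small in terms of $n$, then \eqref{wick} gives
\[
	\EE \bigl| S(\psi w_{\delta}) - S(\psi w_{\delta'}) \bigr|^{2n}
	= n! \Bigl( \int u \, \psi(u)^{2} \bigl( w_{\delta}(u) - w_{\delta'}(u) \bigr)^{2} \sd u \Bigr)^{n}.
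\]
Hence the limit
\[
	Z = c + 2 \lim_{\delta \to 0} S(\psi w_{\delta})
\]
exists in every $L^{p}$ with $p < \infty$.
The variable $S(\psi) - 2 \Re S(\psi w_{\delta})$ has mean $\psi(0) = c$ and variance
$O(\delta^{2})$.
It follows that
\begin{equation}\label{strip}
	\Re Z = S(\psi) \in [0, 1] \quad \text{almost surely}.
\end{equation}

Write $Z - c = X + \ii Y$, so that $|X| \leq 1$.
By \eqref{wick2}, we have $\EE (Z - c)^{2n} = 0$ for $n \geq 1$.
Taking real parts gives
\[
	\EE Y^{2n} \leq \sum_{k = 1}^{n} \binom{2n}{2k} \EE Y^{2n - 2k}.
\]
Unless $Y = 0$, H\"older's inequality now yields $2 \leq \cosh(2n / \|Y\|_{2n})$.
Thus $\|Y\|_{2n} \leq 2n$, and
\begin{equation}\label{riesz}
	\|Z - c\|_{2n} \leq 3n.
\end{equation}

\subsection{An inequality for the weighted moments}
Take $\ell = -1$.
Let $R = R[r]$, where $r \in C_{c}^{\infty}((-1/2, 1/2))$ is complex-valued, and put
$A_{j} = \EE\bigl( (Z - c)^{j} |R|^{2} \bigr)$.
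We apply Lemma \ref{lem:mean} to
\[
	\Psi = r(x) \overline{r(x')} \prod_{i = 1}^{j} 2 \psi(\xi_{i}) w_{\delta}(\xi_{i}).
\]
The $\xi_{i}$ are positive, so the hypothesis reads $2x' < 1$, and no pairs occur.
Letting $\delta \to 0$, we obtain
\begin{equation}\label{Aj}
	A_{j} = \iint r(s) \overline{r(s + \Sigma\xi)}
	\prod_{i = 1}^{j} 2 \psi(\xi_{i}) w_{\eta}(\xi_{i}) \sd\xi \sd m_{\eta}(s).
\end{equation}
In particular, $A_{j} = 0$ for $j \geq 1/\eta$.

For $\omega$ outside the strip $0 \leq \Re \omega \leq 1$, define the analytic function
\[
	\Delta(\omega) = \EE \frac{|R|^{2}}{\omega - Z} - \sum_{j \geq 0} \frac{A_{j}}{(\omega - c)^{j + 1}}.
\]
For every integer $n \geq 1/\eta$, we have
\[
	\Delta(\omega) = \EE \frac{|R|^{2} (Z - c)^{n}}{(\omega - c)^{n} (\omega - Z)}.
\]
If $\Re \omega \geq 2$ or $\Re \omega \leq -1$, then \eqref{strip} and \eqref{riesz} bound this by
$\|R\|_{4}^{2} \, (3n / |\omega - c|)^{n}$.
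Choosing $n = \lfloor |\omega - c| / 9 \rfloor$ for large $|\omega|$, we find that
$\Delta(\omega) \ll 3^{-|\omega| / 9}$ in both half-planes.
A bounded analytic function in a half-plane that decays exponentially along the boundary is zero.
Hence $\Delta$ vanishes identically.

Let $F$ be analytic and bounded in a vertical strip slightly wider than $0 \leq \Re z \leq 1$.
We apply Cauchy's formula to $F(z) e^{\delta z^{2}}$ along two vertical lines, use $\Delta = 0$,
and let $\delta \to 0$.
This gives
\[
	\EE\bigl( F(Z) |R|^{2} \bigr) = \sum_{j \geq 0} \frac{F^{(j)}(c)}{j!} A_{j}.
\]
For $0 < \beta < \pi$ and $\sigma > 0$, the function
$F(z) = 1 / (\sigma + e^{-\ii \beta (z - 1/2)})$ is bounded and has positive real part in such a
strip.
Since the sum on the right is finite, we may let $\sigma \to 0$ and $\beta \to \pi$, and we
conclude that
\begin{equation}\label{positive}
	\Re\Bigl( -\ii e^{\ii \alpha} \sum_{j \geq 0} \frac{(\ii \pi)^{j}}{j!} A_{j} \Bigr) \geq 0.
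\end{equation}

\subsection{Choice of the resonator}
We insert \eqref{Aj} into \eqref{positive}, multiply by $\eta$, and let $\epsilon \to 0$ and then
$\eta \to 0$.
By Lemma \ref{lem:limit}, we have $\eta A_{j} \ll_{r} 1$ uniformly in $j$, so the limits may be
taken term by term.
Let $k(v) = 2\ii \sin(\alpha v) / v$ for $v > 0$.
Its Laplace transform is $2\ii \arctan(\alpha / z)$, and
\[
	\exp\bigl( 2\ii \arctan(\alpha / z) \bigr) = 1 + \frac{2\ii \alpha}{z - \ii \alpha}.
\]
Therefore $\sum_{j \geq 1} k^{*j}(v) / j! = 2\ii \alpha e^{\ii \alpha v}$, and we arrive at
\[
	\Re\Bigl( -\ii e^{\ii \alpha} \int_{0}^{\infty} r(s)
	\Bigl\{ \overline{r(s)} + 2\ii \alpha \int_{0}^{\infty} e^{\ii \alpha v} \,
	\overline{r(s + v)} \sd v \Bigr\} \sd s \Bigr) \geq 0.
\]
By dominated convergence, we may take $r(s) = e^{-\ii \alpha s} \one_{[0, 1/2)}(s)$.
The integral over $s$ is then
$\int_{0}^{1/2} e^{2\ii \alpha (1/2 - s)} \sd s = e^{\ii \alpha / 2} \sin(\alpha / 2) / \alpha$.
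Hence
\[
	\sin(3\pi c / 2) \sin(\pi c / 2) \geq 0,
\]
which is false for $2/3 < c < 1$.
This proves part (ii).
\qed

\section{\textbf{Completion of the proof of Theorem \ref{thm:local}}}

\subsection{Correlations in a single interval}
We first show that local averages are close to their means.

\begin{lemma}\label{lem:var}
Let $\PP \in \cL_{1}$ and $K \geq 1$.
If $\phi$ is supported in $\sum |\xi_{i}| < 1$, then
\begin{equation}\label{var}
	\EE \bigl| \av{S(\phi)} - \cG(\phi) \bigr|^{2} \ll_{\phi} 1/K.
\end{equation}
Moreover, there are constants $C_{n}$, depending only on $n$, such that
\begin{equation}\label{Dn}
	\PP\bigl( \av{D^{n}} > C_{n} \bigr) \ll_{n} 1/K.
\end{equation}
The implied constants do not depend on $\PP$.
\end{lemma}

\begin{proof}
Put $\sigma_{K}(v) = K^{-1} \int_{0}^{K} e(-vy) \sd y$ and
$\phi_{K}(\xi) = \phi(\xi) \sigma_{K}(\Sigma\xi)$.
By \eqref{rules}, we have $\av{S(\phi)} = S(\phi_{K})$, and its mean is $\cG(\phi)$.
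The function $\phi_{K} \otimes \phi_{K}^{*}$ satisfies the support condition in \eqref{wick} with
$\theta = 1$, so
\[
	\EE \bigl| \av{S(\phi)} \bigr|^{2} = \cG(\phi_{K} \otimes \phi_{K}^{*}).
\]
The partitions in which no pair joins the two factors contribute $|\cG(\phi)|^{2}$, because
$\sigma_{K}(0) = 1$.
Suppose that a partition has $d \geq 1$ such pairs, with frequencies $v_{1}, \dots, v_{d}$ in the
first factor.
It contributes the integral of $|\sigma_{K}(v_{1} + \dots + v_{d})|^{2}$ against a bounded
function of compact support that does not depend on $K$.
Since $\int |\sigma_{K}(v)|^{2} \sd v = 1/K$, we obtain \eqref{var}.

For \eqref{Dn}, choose $\phi \in C_{c}^{\infty}((-1/n, 1/n))$ with
$\check{\phi} \geq \one_{[-1, 1]}$.
Then $D \ll \int S(\phi) \circ \tau_{y} \, (1 + y^{2})^{-1} \sd y$, and H\"older's inequality gives
\[
	\av{D^{n}} \ll_{n} 1 + \int \bigl| \av{S(\phi^{\otimes n})} - \cG(\phi^{\otimes n}) \bigr|
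	\circ \tau_{y} \, \frac{\mathrm{d}y}{1 + y^{2}}.
\]
By \eqref{var} and translation invariance, the integral has $L^{2}$ norm $O_{n}(K^{-1/2})$.
Chebyshev's inequality now gives \eqref{Dn}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:local}}
Enumerate $\Phi_{1/2}$ as $\phi^{(1)}, \phi^{(2)}, \dots$.
We call a pair $(\nu, K)$ \textit{$k$-regular} if $K \geq k$ and, for all $i \leq k$,
\[
	\bigl| \av{S(\phi^{(i)})}(\nu) - \cG(\phi^{(i)}) \bigr| \leq 1/k, \qquad
	\av{D^{i}}(\nu) \leq C_{i}.
\]
We claim that, for some $k$, every $k$-regular pair satisfies $\av{\one_{U_{k}}}(\nu) > 1/k$.

If not, choose a counterexample $(\nu^{(k)}, K_{k})$ for each $k$, and let $Q_{k}$ be the law of
$\tau_{y}\nu^{(k)}$ when $y$ is uniform in $[0, K_{k}]$.
These laws satisfy condition (a) of Lemma \ref{lem:compact} because $K_{k} \to \infty$.
By regularity, they satisfy (b) and (c) with $\theta = 1/2$.
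Hence a subsequence converges to a law $Q \in \cL_{1/2}$.
For $k \geq j$, we have $Q_{k}(U_{j}) \leq Q_{k}(U_{k}) \leq 1/k$.
Since $U_{j}$ is open, $Q(U_{j}) = 0$ for every $j$.
This contradicts the hypothesis and proves the claim.

Fix such a $k$.
By Lemma \ref{lem:var} and Chebyshev's inequality, there is a constant $C \geq k$ such that
\begin{equation}\label{final}
	\PP\bigl( \av{\one_{U_{k}}} \leq 1/k \bigr) \leq C / K
	\qquad \text{for all } \PP \in \cL_{1} \text{ and } K \geq 1.
\end{equation}
By Fatou's lemma, $\av{\one_{U_{k}}}$ is lower semicontinuous, so the event in \eqref{final} is
closed.
By Lemmas \ref{lem:compact} and \ref{lem:RS}, every sequence $T \to \infty$ has a subsequence
along which $\PP_{T}$ converges to a law in $\cL_{1}$.
The portmanteau theorem and \eqref{final} therefore complete the proof.
\qed

\end{document}
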